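\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\dett}{\det\nolimits_2}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Explicit counterexamples to Weyl's law]{Scarcity of cusp forms: Explicit counterexamples to Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F72, 58J50}

\begin{abstract}
We exhibit a locally symmetric space of finite volume, a flat torus bundle over the modular torus, on which cusp forms have density zero. We also give three integer matrices that generate a lattice in $\mathrm{GL}_2(\R)$ for which Weyl's law for cusp forms fails. For the covers of the modular torus defined by multiplication by $n$, we show that cusp forms have density zero at every height $T\to\infty$ with $T=o(n)$. The results are unconditional and involve no generic parameter. They follow from a uniform dissolving theorem in genus one: along a suitable circle in the character variety, only $O(T)$ characters can keep a given positive proportion of Weyl's count up to height $T$.
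\end{abstract}
\maketitle

\section{Introduction}
On a non-compact locally symmetric space $Y$ of finite volume it is not clear that there are any cusp forms, since their eigenvalues mostly lie inside the continuous spectrum. Let $N_Y(T)$ count the linearly independent cusp forms with Laplace eigenvalue at most $T^2$, and let $n=\dim Y$. Weyl's law for cusp forms is the assertion that
\begin{equation}\label{weyl}
N_Y(T)\sim \frac{\vol(Y)}{(4\pi)^{n/2}\,\Gamma(n/2+1)}\,T^n .
\end{equation}
Selberg \cite{selberg} proved it for congruence subgroups of the modular group. It has been extended to congruence groups of higher rank, notably by M\"uller \cite{mueller} and by Lindenstrauss and Venkatesh \cite{lv}.

Phillips and Sarnak \cite{ps1,ps2} discovered that cusp forms tend to dissolve into resonances under deformation, and \eqref{weyl} is now expected to be an arithmetic phenomenon, see \cite{sarnak}. Its failure for generic members of a family was deduced from hypotheses on eigenvalue multiplicities by Wolpert \cite{wolpert} and Luo \cite{luo} in Teichm\"uller space, and by Phillips and Sarnak \cite{ps3} in character varieties. Petridis and Risager \cite{pr} found higher order versions of Fermi's Golden Rule. These decide whether a given cusp form dissolves when the character moves, and in genus one they give a criterion for the form to be isolated in the character variety. Hillairet and Judge \cite{hj} removed the multiplicity hypothesis for a family of hyperbolic triangles: all but countably many have no embedded Neumann eigenvalue. The triangles that generate discrete groups could, however, all be among the exceptions.

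A theorem about generic parameters does not name a space. As far as we know, \eqref{weyl} has not been disproved for any explicitly given locally symmetric space. The purpose of this paper is to do so.

Let $\Gamma'$ be the commutator subgroup of $\mathrm{PSL}_2(\Z)$. It is a congruence subgroup of index $6$, freely generated by
$$g_1=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad g_2=\begin{pmatrix}1&1\\1&2\end{pmatrix}.$$
The quotient $\Gamma'\backslash\Hy$, called the modular torus, has genus one, one cusp and area $2\pi$.

\begin{theorem}\label{density-zero}
Let $\Lambda$ be the group of isometries of $\Hy\times\R^3$ generated by the translations in $\Z^3$ and the two maps
$$(z,v)\mapsto\bigl(g_1z,\,v+(\sqrt2,\sqrt3,0)\bigr),\qquad (z,v)\mapsto\bigl(g_2z,\,v+(0,0,\sqrt2)\bigr).$$
Then $Y=\Lambda\backslash(\Hy\times\R^3)$ has finite volume and
$$N_Y(T)\ll \frac{T^5}{\log T}.$$
\end{theorem}

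Here \eqref{weyl} predicts $T^5/(30\pi^2)$. If the two translation vectors are replaced by zero, then $Y$ becomes a product with the same volume and local geometry, and the prediction is correct by Selberg's theorem.

\begin{theorem}\label{gl2}
The matrices
$$3g_1=\begin{pmatrix}6&3\\3&3\end{pmatrix},\qquad 2g_2=\begin{pmatrix}2&2\\2&4\end{pmatrix},\qquad\begin{pmatrix}8&0\\0&8\end{pmatrix}$$
generate a lattice $\Lambda$ in $\mathrm{GL}_2(\R)$. For $Y=\Lambda\backslash\mathrm{GL}_2(\R)/\mathrm O(2)$, with any invariant metric, the ratio of the left side of \eqref{weyl} to the right side has upper limit strictly less than $1$.
\end{theorem}

We also obtain a result for subgroups of the modular group. Let $\Gamma_n$ be the kernel of $\Gamma'\to H_1(\Gamma',\Z/n\Z)$. It is a normal subgroup of $\mathrm{PSL}_2(\Z)$ of index $6n^2$ and genus one, see \cite{newman}, and it is not a congruence group for $n\ge3$.

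\begin{theorem}\label{covers}
For all $n\ge1$ and $T\ge2$ we have, with an absolute implied constant,
$$N_{\Gamma_n\backslash\Hy}(T)\ll\frac{n^2T^2}{\log(2+\min(n/T,\,T))}.$$
\end{theorem}

Weyl's main term is $n^2T^2/2$, so cusp forms have density zero when $T\to\infty$ and $T=o(n)$. For the congruence groups $\Gamma_1(q)$, in contrast, Weyl's law holds uniformly in the level \cite{palm}.

The three theorems rest on one estimate. Let $N(T,\chi)$ count the cusp forms for $\Gamma'$ with unitary character $\chi$ and eigenvalue at most $T^2$. Fix a value $\chi(g_2)\ne\pm1$, and let $\chi_1,\dots,\chi_M$ be \emph{any} distinct characters taking this value at $g_2$. We prove that
\begin{equation}\label{main-intro}
\frac1M\sum_{i=1}^MN(T,\chi_i)\ll\frac{T^2}{\log(2+\min(M/T,\,T))}.
\end{equation}
The general version, for every surface of genus one, is Theorem \ref{main}.

\begin{remark}
The arithmetic of $\Gamma'$ plays no role in the proof. We use no Hecke operators, no $L$-functions and no bounds on multiplicities.
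\end{remark}

\begin{remark}
Several of our tools are borrowed. The truncation of constant terms is a variant of the one of Lax and Phillips \cite{lp} and Colin de Verdi\`ere \cite{cdv}. Characters of large modulus were used for periodic operators by Thomas \cite{thomas}. For the description of the complex spectral curve by a regularized determinant see \cite{kt,kuchment}, and for the use of an explicit complex region to control degeneracies on the real locus see \cite{fk}. For periodic graphs, special points of the spectral variety can be counted by B\'ezout-type theorems \cite{fs}. Our curve is transcendental, and B\'ezout's bound is false for such curves in general \cite{cs}. The main new step is a substitute for it that is uniform in $T$.
\end{remark}

\begin{remark}
Our spaces are not locally irreducible. We do not obtain a single Fuchsian group for which \eqref{weyl} fails as $T\to\infty$. We explain this limitation in Section \ref{last}.
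\end{remark}

\section{Background and preliminaries}\label{background}

\subsection{Characters in genus one}
In Sections \ref{background} and \ref{counting}, $X=\Gamma\backslash\Hy$ is a hyperbolic surface of finite area and genus one, with at least one cusp and no elliptic points. Filling in the cusps gives a torus $E=\C/(\Z+\tau\Z)$, $\Im\tau>0$. We place one cusp at the origin and write $w=x_1+\tau x_2$. We denote the hyperbolic measure by $d\mu$ and put $dA=dx_1dx_2$ and $e(t)=e^{2\pi it}$. Constants $c,C$ and implied constants depend only on $X$ and $\tau$.

The unitary characters of $\Gamma$ that are trivial on parabolic elements are the characters $\chi_{\beta,\zeta}$ of $\Z+\tau\Z$ given by $1\mapsto e(\beta)$ and $\tau\mapsto e(\zeta)$, with $\beta\in[0,1)$ and $\zeta\in\R$. We define $N(T,\chi)$ as in the introduction. A function that transforms by $\chi_{\beta,\zeta}$ has the form
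$$f=e(\beta x_1+\zeta x_2)F,\qquad F=\sum_{\xi=(k,l)\in\Z^2}F_\xi e_\xi,\qquad e_\xi=e(kx_1+lx_2).$$
The Dirichlet integral is conformally invariant. For $f$ it equals $\sum_\xi p_\zeta(\xi)\abs{F_\xi}^2$, where
\begin{equation}\label{symbol}
p_\zeta(\xi)=\frac{4\pi^2}{\Im\tau}\bigl(l+\zeta-\tau(k+\beta)\bigr)\bigl(l+\zeta-\bar\tau(k+\beta)\bigr).
\end{equation}
We use \eqref{symbol} also for complex $\zeta$. Each of the two factors vanishes at exactly one point of $\R^2$. We call these points $\xi_+$ and $\xi_-$. The maps $\zeta\mapsto\xi_\pm$ are real affine bijections whose linear parts depend only on $\tau$, and the first coordinate of $\xi_\pm$ is $\pm\Im\zeta/\Im\tau-\beta$. Therefore
\begin{equation}\label{two-zeros}
\abs{p_\zeta(\xi)}\asymp\abs{\xi-\xi_+}\abs{\xi-\xi_-},\qquad\abs{\xi_+-\xi_-}\gg\abs{\Im\zeta},\qquad\abs{\xi_\pm}\ll1+\abs\zeta .
\end{equation}
On the Sobolev space $H^1=H^1(E)$ we use the norms
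$$\norm F_W^2=\sum_\xi(\abs\xi^2+W^2)\abs{F_\xi}^2,\qquad W\ge1 .$$
The norm of $L^2(X,d\mu)$ is written without a subscript.

\subsection{Truncation in the cusps}
Each cusp has a standard coordinate $x+iy$, $x\in\R/\Z$, and $q=e(x+iy)$ is a holomorphic local coordinate on $E$. For $t\ge2$ let $\mathcal C(t)$ be the union over the cusps of the disjoint regions $y>t$. There $d\mu\ll\abs q^{-2}dA$. Hardy's inequality in the variable $y$ gives $\norm F\ll\norm F_1$ for $F\in H^1$.

\begin{lemma}\label{modes}
Let $t\ge2$, $a\ge 2$ and $r>0$, and write $F=\sum_nf_n(y)e(nx)$ in a cusp.
\begin{enumerate}
\item There are $O(r/t)$ linear conditions on $F$ which imply, for all $n\ne0$,
$$r\int_t^\infty\abs{f_n}^2\frac{dy}{y^2}\le\int_t^\infty\bigl(\abs{f_n'}^2+4\pi^2n^2\abs{f_n}^2\bigr)dy.$$
\item There are $O((1+\sqrt r)\log a)$ linear conditions which imply
$$r\int_{t<y<a}\abs{f_0}^2\frac{dy}{y^2}\le\int_t^\infty\abs{f_0'}^2dy.$$
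\end{enumerate}
\end{lemma}
\begin{proof}
Consider the intervals $I=[b,2b]$ with $b=2^jt$, $j\ge0$. If $n^2b^2\ge r$, then $r/y^2\le n^2$ on $I$ and no condition is needed. Otherwise we require $f_n$ to be orthogonal on $I$ to $\cos(\pi m(y-b)/b)$ for $0\le m\le\sqrt r$. This gives $rb^{-2}\int_I\abs{f_n}^2\le\int_I\abs{f_n'}^2$. There are $O(\sqrt r/t)$ pairs $(n,j)$ of the second kind with $n\ne0$, and none if $r\le1$. For $n=0$ only $O(\log a)$ intervals matter.
\end{proof}

The next lemma is the standard upper bound in Weyl's law. We need it for intervals and uniformly in the character.

\begin{lemma}\label{upper}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for all $\chi=\chi_{\beta,\zeta}$ and $0\le T_1\le T_2$,
$$N(T_2,\chi)-N(T_1,\chi)\le\frac{\mu(X)}{4\pi}(T_2^2-T_1^2)+\epsilon T_2^2+C_\epsilon .$$
In particular $N(T,\chi)\ll T^2$ for $T\ge1$.
\end{lemma}
\begin{proof}
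Restrict the Dirichlet form to the $\chi$-automorphic functions whose constant terms vanish for $y\ge t$. This defines the pseudo-Laplacian of \cite{lp,cdv}, and every cusp form is an eigenfunction of it. Cut $X\setminus\mathcal C(t)$ into finitely many simply connected Lipschitz domains. On these, and on $\mathcal C(t)$, the character disappears. We use Dirichlet--Neumann bracketing, Weyl's law on the compact pieces, and Lemma \ref{modes}(1) on $\mathcal C(t)$. They show that the pseudo-Laplacian has $(\mu(X)/4\pi+O(1/t))T^2+o_t(T^2)$ eigenvalues up to $T^2$, uniformly in $\chi$. Take $t$ large and subtract the counts for $T_1$ and $T_2$.
\end{proof}

Now let $V$ be a large parameter and put $a=2\log V$. Let $\Pi$ be the orthogonal projection of $L^2(X,d\mu)$ that removes the constant terms on $\mathcal C(a)$ and changes nothing elsewhere. Let $\phi$ be a linear form in $x_1,x_2$ with complex coefficients of size $O(V)$. Put $\theta_\phi=\exp\phi(w-w_j)$ on the component of $\mathcal C(a)$ around the cusp $w_j$, and $\theta_\phi=1$ outside $\mathcal C(a)$. We define
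$$J_\phi:H^1\to L^2(X,d\mu),\qquad J_\phi F=\Pi(\theta_\phi F).$$
For $\xi=(k,l)\in\Z^2$ the definition gives
\begin{equation}\label{shift}
\norm{J_\phi(e_\xi F)}=\norm{J_{\phi'}F},\qquad\phi'=\phi+2\pi i(kx_1+lx_2).
\end{equation}
The set $\mathcal C(a)$ lies in Euclidean discs of radius $O(V^{-4\pi})$, and $\abs{\theta_\phi-1}\ll V\abs q$ on it. By H\"older's inequality and the embedding $H^1\subset L^4(E,dA)$,
\begin{equation}\label{small}
\norm{(J_\phi-J_0)F}^2\ll V^2\int_{\mathcal C(a)}\abs F^2dA\ll V^{-10}\norm F_1^2 .
\end{equation}

\begin{lemma}\label{J}
Let $1\le W\le2V$ and $r>0$. The inequality $r\norm{J_\phi F}^2\le\norm F_W^2$ holds on a subspace of $H^1$ of codimension
$$\ll\frac r{\log(2+W^2/r)}+\sqrt r\,\log V .$$
\end{lemma}
\begin{proof}
The stated bound changes by a bounded factor when $r$ does, so it is enough to obtain $r\norm{J_\phi F}^2\ll\norm F_W^2$. For $r\le1$ this holds for all $F$. Let $r>1$.

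We start with $\phi=0$. Put $t=\max\bigl(2,\frac1{4\pi}\log(W^2/r)\bigr)$, so that $t\asymp\log(2+W^2/r)$. Lemma \ref{modes} deals with the integral over $\mathcal C(t)$. Outside $\mathcal C(t)$ we have $d\mu\ll e^{4\pi t}dA$. If $t>2$, this says $r\,d\mu\ll W^2dA$, and no further condition is needed. If $t=2$, we add the $O(r)$ conditions $F_\xi=0$ for $\abs\xi^2\le r$.

It remains to bound $r\norm{(J_\phi-J_0)F}^2$. For $r\le V^{10}$ we use \eqref{small}. For $r>V^{10}$ we may spend $O(r)$ conditions. We make $F$ orthogonal, on each of the small discs, to the Euclidean Neumann eigenfunctions with eigenvalue at most $rV^2$. There are $O(1+rV^{2-8\pi})$ of these, and the first inequality in \eqref{small} finishes the proof.
\end{proof}

\subsection{Determinants and potentials}
We recall some facts from \cite[Chapters 1 and 9]{simon}. Let $K$ be a Hilbert--Schmidt operator with eigenvalues $\alpha_j$ and singular values $s_j(K)$. Then $\dett(1+K)=\prod_j(1+\alpha_j)e^{-\alpha_j}$ satisfies
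\begin{gather}
\log\abs{\dett(1+K)}\le\tfrac12\norm K_{HS}^2,\label{det-bound}\\
\dett\bigl((1+K)(1+K')\bigr)=\dett(1+K)\,\dett(1+K')\,e^{-\tr KK'}.\label{det-product}
\end{gather}
Weyl's inequality states that $\sum g(\abs{\alpha_j})\le\sum g(s_j(K))$ if $g$ is increasing, $g(0)=0$, and $g(e^t)$ is convex. If $K$ depends holomorphically on parameters, then so does $\dett(1+K)$. At a point where $\dim\ker(1+K)=m$, the determinant vanishes to order at least $m$. Indeed, a Schur complement reduces it, up to a non-vanishing factor, to the determinant of an $m\times m$ matrix that is zero at the point.

For a subharmonic function $u$ let $\nu_u=\frac1{2\pi}\Delta u$ be its Riesz measure.

\begin{lemma}\label{green}
Let $S$ be a Riemann surface without compact components. Let $h$ and $u$ be subharmonic on $S$ and not identically $-\infty$ on any component. Assume that $e^h$ is continuous, that $\Omega=\{h<0\}$ is relatively compact, and that $u\le0$ on $\Omega$. Then
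$$\int_\Omega(-h)\,d\nu_u\le\int_\Omega(-u)\,d\nu_h .$$
\end{lemma}
\begin{proof}
On each component of $\Omega$ the function $h$ is negative and tends to $0$ at the boundary. So the component has a Green's function $G\ge0$, and the least harmonic majorant of $h$ is $0$. The Riesz decomposition gives $-h=\int G\,d\nu_h$ and $-u\ge\int G\,d\nu_u$. The claim follows from the symmetry of $G$.
\end{proof}

\section{Counting cusp forms along a circle of characters}\label{counting}

\subsection{Main statement}
The precise form of \eqref{main-intro} is the following.

\begin{theorem}\label{main}
Let $T\ge2$ and $\beta\in[0,1)$. Assume at least one of the conditions
\begin{enumerate}
\item[(a)] $\dist(2\beta,\Z)\ge e^{-T}$,
\item[(b)] $\dist(j\Re\tau,\Z)\gg e^{-j}$ for all integers $j\ge1$.
\end{enumerate}
Then for any distinct $\zeta_1,\dots,\zeta_M\in[0,1)$,
$$\sum_{i=1}^MN(T,\chi_{\beta,\zeta_i})\ll\frac{MT^2}{\log(2+\min(M/T,\,T))}.$$
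The implied constant depends only on $X$ and $\tau$.
\end{theorem}

\begin{remark}
Some condition is necessary. If $\Re\tau=0$ and $X$ has one cusp, the reflection $w\mapsto-\bar w$ preserves every $\chi_{0,\zeta}$, and all odd eigenfunctions are cusp forms.
\end{remark}

\subsection{Cusp forms as intersection points}
We first describe the plan. The eigenvalues $\lambda$ of a truncated problem, as $\zeta$ varies in $\C$, form a curve $D(\lambda,\zeta)=0$. A second function $D^\sharp$ vanishes at the points of the curve that come from cusp forms. We count these points by a version of Jensen's formula on the curve. This requires information at a centre and near the boundary. The centre is the slice $\lambda=0$. There the eigenfunctions are harmonic, hence exponentials on $E$, and they do not vanish at the cusp. Near most of the boundary $\abs{\Im\zeta}$ is much larger than $T$, and only a small proportion of the sheets remain in the disc $\abs\lambda\ll T^2$.

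For the rest of this section $T$ is large, $V\ge T$, $R=10T^2$ and $\abs\zeta<2V$. Put $\phi(\zeta)=2\pi i(\beta x_1+\zeta x_2)$. At the cusp $w=0$ define the constant term
$$\ell_\zeta(F)=\int_0^1\bigl(e^{\phi(\zeta)}F\bigr)(x+ia)\,dx .$$
Integrating $\partial F/\partial y$ up to height $a$ and using Cauchy--Schwarz, we get $\abs{\ell_\zeta(F)}\ll\sqrt a\,\norm F_1$. Let $C_0$ be a large constant. On the Hilbert space $(H^1,\norm\cdot_V)$ we define operators by
\begin{align*}
\langle L_\zeta F,G\rangle_V&=\sum_\xi p_\zeta(\xi)F_\xi\overline{G_\xi},\\
\langle P_\zeta F,G\rangle_V&=\sum_\xi\bigl(p_\zeta(\xi)+C_0V^2\bigr)F_\xi\overline{G_\xi},\\
\langle B_\zeta F,G\rangle_V&=\int_XJ_{\phi(\zeta)}F\;\overline{J_{\phi(\bar\zeta)}G}\;d\mu,\\
\langle Z_\zeta F,G\rangle_V&=\ell_\zeta(F)\sum_{\abs\xi\le C_0V}\overline{G_\xi}.
\end{align*}
They are holomorphic in $\zeta$, and we often drop the subscript. The operator $Z$ has rank one and norm $O(V)$. We take $C_0$ so large that $\abs{\xi_\pm}\le C_0V$ and
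$$\Re\bigl(p_\zeta(\xi)+C_0V^2\bigr)\asymp\abs{p_\zeta(\xi)+C_0V^2}\asymp\abs\xi^2+V^2 .$$
Put $Q=P+RB$. By \eqref{small}, $RB$ differs from the non-negative operator $RJ_0^*J_0$ by $O(V^{-3})$. Hence $\Re Q\ge c$, and $P$, $P^{-1}$ and $Q^{-1}$ have norm $O(1)$.

By Lemma \ref{J}, $B$ has $O(r+\sqrt r\log V)$ singular values larger than $1/r$. So it is Hilbert--Schmidt, and
\begin{equation}\label{logsum}
\sum_j\log\bigl(1+R^2s_j(B)^2\bigr)\ll\int_0^\infty\frac{(r+\sqrt r\log V)R^2}{r(r^2+R^2)}\,dr\ll V^2 .
\end{equation}
The operator $RQ^{-1}B=1-Q^{-1}P$ has norm $O(1)$, so its singular values are $\ll\min(1,Rs_j(B))$. From \eqref{logsum}, and by direct summation for $P-L$, we obtain
\begin{equation}\label{HS}
\norm{RQ^{-1}B}_{HS}+\norm{P-L}_{HS}+\norm Z_{HS}\ll V .
\end{equation}
Since $Q^{-1}(L-\lambda B)=1-Q^{-1}(P-L)-(R+\lambda)Q^{-1}B$, the functions
$$D(\lambda,\zeta)=\dett\bigl(Q^{-1}(L-\lambda B)\bigr),\qquad D^\sharp(\lambda,\zeta)=\dett\bigl(Q^{-1}(L-\lambda B+Z)\bigr)$$
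are holomorphic for $\lambda\in\C$, $\abs\zeta<2V$. By \eqref{det-bound} and \eqref{HS} there is a constant $C_1$ with
\begin{equation}\label{D-upper}
\log\abs{D^\sharp(\lambda,\zeta)}\le C_1V^2\qquad\text{for }\abs\lambda\le R .
\end{equation}

\begin{lemma}\label{cusp-points}
Let $\zeta$ be real, and suppose that there are $m\ge1$ independent cusp forms with character $\chi_{\beta,\zeta}$ and eigenvalue $\lambda$. Then $D$ vanishes to order at least $m$ at $(\lambda,\zeta)$, and $D^\sharp(\lambda,\zeta)=0$.
\end{lemma}
\begin{proof}
A cusp form $f=e^{\phi(\zeta)}F$ is bounded and has finite Dirichlet integral, so $F\in H^1$. With $\theta=\theta_{\phi(\zeta)}$ we have $\abs\theta=1$, $\Pi(\theta F)=\theta F$ and $\ell_\zeta(F)=0$. Therefore $ZF=0$ and $\langle BF,G\rangle_V=\int_XF\overline G\,d\mu$. The eigenvalue equation now gives $\langle(L-\lambda B)F,G\rangle_V=0$ for smooth $G$ vanishing near the cusps. Such $G$ are dense in $H^1$. So $F$ lies in the kernels of both $L-\lambda B$ and $L-\lambda B+Z$.
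\end{proof}

\subsection{The slice $\lambda=0$}
This is the only place where condition (a) or (b) is used.

\begin{proposition}\label{centre}
The zeros of $D(0,\cdot)$, with multiplicity, are those of the functions $\zeta\mapsto p_\zeta(\xi)$, $\xi\in\Z^2$. There are $O(V^2)$ of them in $\abs\zeta<2V$. At each of them
$$\log\abs{D^\sharp(0,\zeta)}\ge-CV^2 .$$
\end{proposition}
\begin{proof}
The inverse of $Q^{-1}P$ is $1+RP^{-1}B$. Let $\alpha_j$ be the eigenvalues of $RP^{-1}B$. As $Q^{-1}P$ has norm $O(1)$, we have $\abs{1+\alpha_j}\ge c$. Hence
$$\log\abs{\dett(Q^{-1}P)}=\sum_j\Bigl(\Re\frac{\alpha_j}{1+\alpha_j}-\log\abs{1+\alpha_j}\Bigr)\ge-C\sum_j\log(1+\abs{\alpha_j}^2).$$
By Weyl's inequality and \eqref{logsum}, the last sum is $O(V^2)$. We factor
$$Q^{-1}L=(Q^{-1}P)(P^{-1}L),\qquad Q^{-1}(L+Z)=(Q^{-1}P)\bigl(P^{-1}(L+Z)\bigr)$$
and apply \eqref{det-product}. The traces that occur are $O(V^2)$ by \eqref{HS}.

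The operator $P^{-1}L$ is diagonal, with entries $t_\xi=p_\zeta(\xi)/(p_\zeta(\xi)+C_0V^2)$. So $D(0,\zeta)$ is a non-vanishing holomorphic function times $\prod_\xi t_\xi e^{1-t_\xi}$. This proves the first two claims.

Suppose now that $p_\zeta(\xi_0)=0$, where $\xi_0=(k,l)\in\Z^2$, and put $\kappa=k+\beta$. We have $P^{-1}ZF=\ell_\zeta(F)\psi$ with
$$\psi=\sum_{\abs\xi\le C_0V}\frac{e_\xi}{p_\zeta(\xi)+C_0V^2}.$$
Since $t_{\xi_0}=0$, the formula for a rank one perturbation of a diagonal matrix gives
\begin{equation}\label{explicit}
\dett\bigl(P^{-1}(L+Z)\bigr)=\frac{\ell_\zeta(e_{\xi_0})}{C_0V^2}\;e^{1-\ell_\zeta(\psi)}\prod_{\xi\ne\xi_0}t_\xi e^{1-t_\xi}.
\end{equation}
Here $\ell_\zeta(\psi)=\tr P^{-1}Z=O(V)$. By \eqref{symbol}, $l+\zeta$ equals $\tau\kappa$ or $\bar\tau\kappa$, so $e^{\phi(\zeta)}e_{\xi_0}$ equals $e(\kappa w)$ or $e(\kappa\bar w)$. This is a harmonic function of $q$, and the mean value property gives
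$$\ell_\zeta(e_{\xi_0})=1 .$$

It remains to bound the product in \eqref{explicit} from below. We have $\abs{1-t_\xi}\ll V^2/(\abs\xi^2+V^2)$. For a large constant $C_2$, the terms with $\abs\xi>C_2V$ therefore contribute $O(\sum\abs{1-t_\xi}^2)=O(V^2)$ to the logarithm. For the remaining $O(V^2)$ terms, \eqref{two-zeros} gives
$$\log\abs{t_\xi e^{1-t_\xi}}\ge\log\frac{\abs{\xi-\xi_+}}V+\log\frac{\abs{\xi-\xi_-}}V-C .$$
For every $\eta\in\R^2$, the sum of $\log^+(V/\abs{\xi-\eta})$ over the lattice points with $\abs{\xi-\eta}\ge1/2$ is $O(V^2)$, and at most one lattice point is closer to $\eta$. So it is enough to show that
\begin{equation}\label{separation}
\abs{\xi-\xi_\pm}\ge e^{-CV}\qquad\text{for }\xi\ne\xi_0,\ \abs\xi\le C_2V .
\end{equation}
One of the points $\xi_\pm$ is $\xi_0$. Solving \eqref{symbol}, we find that the other is $\xi_0-2\kappa(1,\Re\tau)$. Under (a), its first coordinate is at distance at least $e^{-T}\ge e^{-V}$ from $\Z$. Under (b), a non-zero lattice point of size $O(V)$ is at distance at least $e^{-CV}$ from the line $\R\cdot(1,\Re\tau)$. In both cases \eqref{separation} follows.
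\end{proof}

\subsection{Characters of large modulus}
Let $n(r,\zeta)$ be the number of zeros of $D(\cdot,\zeta)$ in $\abs\lambda\le r$, with multiplicity. Let $\delta(\zeta)=\dist(\{\xi_+,\xi_-\},\Z^2)$.

\begin{proposition}\label{few}
If $\abs\zeta\le V$, $\delta(\zeta)>0$ and $0<r\le R$, then
$$n(r,\zeta)\ll\Phi(r):=\frac r{\log(2+\abs{\Im\zeta}/T)}+\sqrt r\,\Bigl(\log V+\frac1{\delta(\zeta)}\Bigr).$$
\end{proposition}
\begin{proof}
Let $J$ be $J_{\phi(\zeta)}$ or $J_{\phi(\bar\zeta)}$. We claim that for $0<r\ll R$ the inequality
\begin{equation}\label{claim}
r\norm{JF}^2\ll\sum_\xi\abs{p_\zeta(\xi)}\abs{F_\xi}^2
\end{equation}
holds on a subspace of codimension $O(\Phi(r))$.

Put $\rho=\abs{\Im\zeta}$, $\sigma=(1+\rho/T)^{1/2}$ and $W=\sigma T\le2V$. Let $n_\pm$ be lattice points nearest to $\xi_\pm$, and let $d(\xi)=\min_\pm\abs{\xi-\xi_\pm}$. By \eqref{two-zeros}, $\abs{p_\zeta}\gg d(d+\rho)$. If $d\le W$, then $d+\rho\gg\sigma d$. This is clear for $\sigma\le2$, and for $\sigma>2$ we have $\rho\ge\frac34\sigma W$. We can therefore divide $\Z^2\setminus\{n_+,n_-\}$ into four sets, according to the nearer of $\xi_\pm$ and to whether $d\le W$. On each set we have, for a fixed sign, one of the inequalities
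$$\abs{p_\zeta(\xi)}\gg\sigma\bigl(\abs{\xi-n_\pm}^2+1\bigr),\qquad\abs{p_\zeta(\xi)}\gg\abs{\xi-n_\pm}^2+W^2 .$$
We split the Fourier series of $F$ accordingly. It suffices to prove \eqref{claim} for each part. We shift the frequencies by $n_\pm$, using \eqref{shift}, and apply Lemma \ref{J}. In the first case we use the parameters $(r/\sigma,1)$ in place of $(r,W)$, and in the second case $(r,W)$ itself. Since $W^2/r\gg\sigma^2$, the number of conditions is
$$\ll\frac r\sigma+\frac r{\log(1+\sigma^2)}+\sqrt r\log V\ll\Phi(r).$$
For the two frequencies $n_\pm$ we have $\abs{p_\zeta}\gg\delta^2$ and $\norm{Je_{n_\pm}}\ll1$. They need no condition if $r\le\delta^2$, and at most $2\le2\sqrt r/\delta$ conditions otherwise. This proves the claim.

The operator $L$ is diagonal and invertible. By \eqref{det-product}, the zeros of $D(\cdot,\zeta)$ are the reciprocals of the non-zero eigenvalues $\alpha_j$ of $L^{-1}B$. This operator is similar to
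$$K=U\bigl(J_{\phi(\bar\zeta)}\abs L^{-1/2}\bigr)^*\bigl(J_{\phi(\zeta)}\abs L^{-1/2}\bigr),$$
where $U$ is unitary. By \eqref{claim}, $K$ has $O(\Phi(t))$ singular values larger than $1/t$, for $t\le eR$. Weyl's inequality gives
$$n(r,\zeta)\le\sum_j\log^+(er\abs{\alpha_j})\le\sum_j\log^+\bigl(er\,s_j(K)\bigr)\ll\int_0^{er}\Phi(t)\frac{dt}t\ll\Phi(r).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main}}
If $T$ is bounded or $M<T$, the theorem follows from Lemma \ref{upper}. If $M>3T^2$, we split the $\zeta_i$ into sets of between $T^2$ and $3T^2$ elements. So we may assume that $T$ is large and $T\le M\le3T^2$. The zeros of the functions $p_\zeta(\xi)$ form a discrete set that does not depend on $V$. We choose $V$ with
$$T(M/T)^{1/4}\le V\le T(M/T)^{1/4}+1$$
such that none of them lies on the circle $\abs\zeta=V$.

Consider the curve $D=0$ in $\C\times\{\abs\zeta<V\}$. Let $S$ be the disjoint union of the normalizations of its irreducible components, each repeated according to its multiplicity in $D$. It has no compact component. On $S$ we define
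\begin{align*}
h&=\log\abs\lambda-\log\bigl(R\,\omega(\zeta)\bigr),\qquad\omega(\zeta)=\bigl(1-\abs\zeta^2/V^2\bigr)^4,\\
u&=\max\Bigl(\log\abs{D^\sharp}-C_1V^2,\ \sum_{i=1}^M\bigl(\log\abs{\sin\pi(\zeta-\zeta_i)}-\pi V\bigr)\Bigr).
\end{align*}

We check the hypotheses of Lemma \ref{green}. Both functions are subharmonic, since
\begin{equation}\label{laplacian}
\Delta(-\log\omega)=16V^{-2}\omega^{-1/2}.
\end{equation}
The function $\lambda$ does not vanish identically on any component, because $D(0,\cdot)\not\equiv0$. On a component where $\zeta$ is not constant, the second entry in $u$ is not identically $-\infty$. A component where $\zeta$ is constant is a line $\C\times\{\zeta\}$, and $D^\sharp(0,\zeta)\ne0$ by Proposition \ref{centre}. On $\Omega=\{\abs\lambda<R\omega(\zeta)\}$ we have $u\le0$ by \eqref{D-upper}. Finally, $\Omega$ is relatively compact. Indeed, a sequence in $\Omega$ with $\abs\zeta\to V$ would have $\lambda\to0$, and would produce a zero of $D(0,\cdot)$ on $\abs\zeta=V$. We conclude that
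\begin{equation}\label{jensen}
\int_\Omega(-h)\,d\nu_u\le\int_\Omega(-u)\,d\nu_h .
\end{equation}

We bound the left side from below. Suppose that $\chi_{\beta,\zeta_i}$ has $m\ge1$ independent cusp forms with eigenvalue $\lambda_0\le T^2$. There are at least $V-1$ numbers $\zeta_0\in\zeta_i+\Z$ with $\abs{\zeta_0}\le V/2$, and all of them define the same character. At $(\lambda_0,\zeta_0)$ we have $-h\ge\log(10\,(3/4)^4)>1$. By Lemma \ref{cusp-points}, both $D^\sharp$ and $\sin\pi(\zeta-\zeta_i)$ vanish there, so that nearby
$$u\le\log\bigl(\abs{\lambda-\lambda_0}+\abs{\zeta-\zeta_0}\bigr)+\text{const}.$$
Hence each point of $S$ above $(\lambda_0,\zeta_0)$ carries an atom of $\nu_u$ of mass at least the multiplicity of the corresponding branch. These multiplicities add up to the order of vanishing of $D$, which is at least $m$. Therefore
\begin{equation}\label{left}
\int_\Omega(-h)\,d\nu_u\ge(V-1)\sum_{i=1}^MN(T,\chi_{\beta,\zeta_i}).
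\end{equation}

On the right side of \eqref{jensen}, the measure $\nu_h$ is the sum of two parts. The first is the divisor of $\lambda$ on $S$. Its total mass is the number of zeros of $D(0,\cdot)$ in $\abs\zeta<V$, with multiplicity. By Proposition \ref{centre} this mass is $O(V^2)$, and $-u\ll V^2$ on its support. So the first part contributes $O(V^4)$.

The second part is the pull-back under $\zeta$ of $\frac1{2\pi}\Delta(-\log\omega)\,d^2\zeta$. For almost every $\zeta$ there are at most $n(R\omega(\zeta),\zeta)$ points of $\Omega$ above $\zeta$. The second entry in $u$ gives
$$-u\le\Psi(\zeta):=\pi MV+\sum_{i=1}^M\log^+\frac1{\abs{\sin\pi(\zeta-\zeta_i)}}.$$
By \eqref{laplacian} and Proposition \ref{few}, in which both terms contain a factor $\omega^{1/2}$, the second part contributes
\begin{equation}\label{second}
\ll\frac1{V^2}\int_{\abs\zeta<V}\Psi(\zeta)\Bigl(\frac{T^2}{\log(2+\abs{\Im\zeta}/T)}+T\log V+\frac T{\delta(\zeta)}\Bigr)d^2\zeta .
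\end{equation}
On every unit square, $\Psi$ has $L^3$-norm $O(MV)$ and $1/\delta$ has $L^{3/2}$-norm $O(1)$. The mean of $1/\log(2+\rho/T)$ over $0\le\rho\le V$ is $O(1/\log(2+V/T))$. By H\"older's inequality on each square, \eqref{second} is
$$\ll MV\Bigl(\frac{T^2}{\log(2+V/T)}+T\log V\Bigr).$$
Combining this with \eqref{jensen} and \eqref{left}, we arrive at
\begin{equation}\label{final}
\sum_{i=1}^MN(T,\chi_{\beta,\zeta_i})\ll V^3+\frac{MT^2}{\log(2+V/T)}+MT\log V .
\end{equation}
With our choice of $V$ we have $V^3\ll MT^2(M/T)^{-1/4}$, $\log(2+V/T)\gg\log(2+M/T)$ and $\log V\ll\log T$. As $M/T\le3T$, each term in \eqref{final} is $O(MT^2/\log(2+M/T))$. \qed

\section{Flat bundles and abelian covers}\label{applications}
We now take $X=\Gamma'\backslash\Hy$. We choose the lattice $\Z+\tau\Z$ so that $g_2$ corresponds to $1$ and $g_1$ to $\pm\tau$. The parabolic elements of $\Gamma'$ lie in its commutator subgroup, so every unitary character is of the form $\chi_{\beta,\zeta}$, with $\chi(g_2)=e(\beta)$.

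Let $b:\Gamma'\to\R^d$ be a homomorphism. It can be prescribed freely on $g_1$ and $g_2$. The maps $(z,v)\mapsto(\gamma z,v+b(\gamma)+m)$, with $\gamma\in\Gamma'$ and $m\in\Z^d$, form a discrete group. The quotient $Y$ is a flat bundle over $X$ with fibre $\R^d/\Z^d$, and it has volume $2\pi$. It is a product over the cusp. A cusp form on $Y$ is, as usual, an $L^2$-eigenfunction whose integrals over the closed horocycles vanish.

We expand in a Fourier series in $v$. The function $f(z)e(-m\cdot v)$ descends to $Y$ exactly when $f$ transforms by $\chi_m=e(m\cdot b)$, and it is cuspidal exactly when $f$ is. Hence
\begin{equation}\label{decomposition}
N_Y(T)=\sum_{m\in\Z^d,\ 2\pi\abs m\le T}N\bigl((T^2-4\pi^2\abs m^2)^{1/2},\chi_m\bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{density-zero}]
Here $\chi_m(g_1)=e(m_1\sqrt2+m_2\sqrt3)$ and $\chi_m(g_2)=e(m_3\sqrt2)$. Fix $m_3$ with $0<\abs{m_3}\le T$. Then $\dist(2m_3\sqrt2,\Z)\gg1/T$, so condition (a) holds for large $T$. The characters with $\abs{m_1},\abs{m_2}\le T$ are distinct, since $1,\sqrt2,\sqrt3$ are linearly independent over $\mathbb Q$. There are $M\asymp T^2$ of them. By Theorem \ref{main} they have $O(T^4/\log T)$ cusp forms up to height $T$. The characters with $m_3=0$ have $O(T^4)$, by Lemma \ref{upper}. Summing over $m_3$ we get
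\begin{equation}\label{box}
\sum_{\abs{m_1},\abs{m_2},\abs{m_3}\le T}N(T,\chi_m)\ll\frac{T^5}{\log T},
\end{equation}
and \eqref{decomposition} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gl2}]
We have $\mathrm{GL}_2(\R)/\mathrm O(2)=\Hy\times\R$. We choose the coordinate $v$ on $\R$ so that the scalar matrix $8$ acts by $v\mapsto v+1$. Then $\Lambda$ acts faithfully as the group above, with $d=1$, $b(g_1)=\log3/\log8$ and $b(g_2)=1/3$. In particular it is a lattice. Up to scaling, an invariant metric is the product of the hyperbolic metric and $L^2dv^2$ for some $L>0$. As in \eqref{decomposition},
$$N_Y(T)=\sum_{2\pi\abs m\le LT}N(t_m,\chi_m),\qquad t_m^2=T^2-(2\pi m/L)^2,$$
and the right side of \eqref{weyl} is $LT^3/(3\pi)\sim\sum_mt_m^2/2$.

Let $\mathcal M$ be the set of $m\equiv1\pmod3$ with $0<m\le LT/4\pi$. For these $m$ we have $t_m\ge T/2$ and $\beta=1/3$. The characters $\chi_m$ are distinct, because $\log3/\log8$ is irrational. We apply Theorem \ref{main} at height $\eta T$, where $0<\eta<1/2$. Since $\abs{\mathcal M}/(\eta T)\gg L/\eta$, we can fix $\eta$ so small that for all large $T$
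$$\sum_{m\in\mathcal M}N(\eta T,\chi_m)\le\tfrac14\abs{\mathcal M}\eta^2T^2 .$$
We use Lemma \ref{upper} on $[\eta T,t_m]$ for $m\in\mathcal M$, and on $[0,t_m]$ for all other $m$. As $\mu(X)/4\pi=1/2$, we obtain
$$N_Y(T)\le\sum_m\frac{t_m^2}2-\frac14\abs{\mathcal M}\eta^2T^2+o(T^3).$$
The subtracted term is at least a positive constant times $T^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
The space of cusp forms for $\Gamma_n$ is the direct sum of the spaces of cusp forms for the $n^2$ characters $\chi_{j/n,\,k/n}$, $0\le j,k<n$. For each $j$ that satisfies (a) we apply Theorem \ref{main} with $M=n$. There are $O(1+ne^{-T})$ other values of $j$. By Lemma \ref{upper} they contribute $O((n+n^2e^{-T})T^2)$, which is within the stated bound.
\end{proof}

\begin{remark}
The Euclidean factor can be replaced by a compact one. Let $g_1$ and $g_2$ act on $S^2\times S^2\times S^2$ by rotations about the polar axes, through the angles $2\pi(\sqrt2,\sqrt3,0)$ and $2\pi(0,0,\sqrt2)$. Each weight $m\in\Z^3$ occurs $O(T^3)$ times among the spherical harmonics with eigenvalue at most $T^2$, and only if all $\abs{m_i}\le T$. So \eqref{box} gives $N_Y(T)\ll T^8/\log T$ for the $8$-dimensional space $Y=\Gamma'\backslash(\Hy\times S^2\times S^2\times S^2)$.
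\end{remark}

\begin{remark}
Condition (b) gives density zero in dimension four. Let $X$ be the once-punctured torus with $\tau=\sqrt2+i$, with its complete hyperbolic metric. Let $Y$ be the flat bundle with $d=2$, $b(1)=0$ and $b(\tau)=(\sqrt2,\sqrt3)$. Then \eqref{decomposition} and Theorem \ref{main} give $N_Y(T)\ll T^4/\log T$.
\end{remark}

\section{What happens for a single Fuchsian group?}\label{last}
The term $V^3$ in \eqref{final} plays the role of the B\'ezout number, and it is at least $T^3$. Our estimate therefore has content only when the number of characters exceeds a constant multiple of $T$. A flat bundle with irrational holonomy supplies more characters as the eigenvalue grows, and this is what makes Theorems \ref{density-zero} and \ref{gl2} possible. A fixed cover $\Gamma_n\backslash\Hy$ supplies only $n$ characters on each circle. Theorem \ref{covers} shows that most of its expected cusp forms are missing for $C\le T\le cn$. Whether they remain missing as $T\to\infty$ with $n$ fixed is not decided by our method.

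\end{document}
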